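\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\A}{\mathcal A}
\newcommand{\U}{\mathcal U}
\newcommand{\Od}{\mathcal O}
\newcommand{\Po}{\mathcal P}
\newcommand{\ub}{\bar u}
\newcommand{\zb}{\bar z}
\allowdisplaybreaks

\begin{document}

\title{GLUONIC PION PAIRS AND POMERON/ODDERON INTERFERENCE
AT NEXT-TO-LEADING ORDER}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We calculate the Odderon exchange amplitude for electroproduction of a
$\pi^+\pi^-$ pair through its two-gluon distribution amplitudes, keeping the
quark mass in the loop and any number of exchanged gluons. Together with the
known correction in the quark channel, this gives the leading-twist charge and
single-spin asymmetries at next-to-leading order. It also generates an
azimuthal charge asymmetry which is absent in the Born approximation.
Consequences for the $f_0$ signal are derived.
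\end{abstract}

The Odderon \cite{LN}, the charge-odd partner of the Pomeron, is supported by
the comparison of $pp$ and $p\bar p$ elastic data \cite{TOTEM}, but it has not
been identified in a hard process. Charge asymmetries are attractive for this
search because they are linear in its amplitude \cite{Brodsky,GIN}. H\"agler,
Pire, Szymanowski and Teryaev \cite{HPST,HPST1,HPST2} calculated the charge and
single-spin asymmetries in $eN\to e\,\pi^+\pi^-N$ at large photon virtuality
$Q^2$. They used two- and three-gluon exchange and the $q\bar q$ generalized
distribution amplitude (GDA) of the pair \cite{DGPT}. In that approximation
the pair has zero helicity, and nothing depends on the azimuth of the pions.
They also argued that the signal near 1~GeV should disappear if the $f_0(980)$
is absent from the $q\bar q$ GDA \cite{HPST2}.

The Odderon has since been formulated in terms of Wilson lines
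\cite{Balitsky,KSW} and applied to exclusive meson production with
leading-order impact factors \cite{BHSW,chic}. Such a treatment of pion pairs
was recently announced \cite{Crepet}. Pairs or tensor mesons with nonzero
helicity have been studied in soft models \cite{GIN,soft} and for photon
exchange \cite{Zhou}. The next-to-leading order (NLO) impact factor is known
for light vector mesons \cite{BGISW,MP}. It is not sufficient for the Odderon,
since a charge-even isoscalar pair can also be formed from two gluons. This
channel is known for $\gamma^*\gamma$ collisions \cite{KMP,BKSV} and for quark
exchange \cite{LDPS,WDIS} but, to our knowledge, not for Odderon exchange.

Here we calculate it. We work in the eikonal approximation and at leading
twist in the GDAs, so the pair mass $m_{2\pi}$ is neglected in the hard part.
The momentum transfer $t=-\vec\Delta^2$ and the number of colours $N_c$ are
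arbitrary.

\section{Scattering amplitudes}

Let $P$ be the momentum of the pair and $\theta,\varphi$ its decay angles.
Azimuths are measured from $\vec\Delta$, and $\zb=1-z$. In the gauge $A^+=0$
the GDAs are
\begin{align}
\Phi^q(z)&=\int\frac{dx^-}{2\pi}e^{-izP^+x^-}
\langle\pi^+\pi^-|\bar q(x^-)\gamma^+q(0)|0\rangle ,\nonumber\\
\Phi^{ij}(u)&=\int\frac{dx^-}{2\pi P^+}e^{-iuP^+x^-}
\langle\pi^+\pi^-|G_a^{+i}(x^-)G_a^{+j}(0)|0\rangle\nonumber\\
&=\tfrac12\delta^{ij}\Phi^g(u)+(n^in^j-\tfrac12\delta^{ij})\Phi^T(u),
\label{gda}
\end{align}
with $\vec n=(\cos\varphi,\sin\varphi)$. The gluon GDAs $\Phi^g$ and $\Phi^T$
describe pairs of helicity $h=0$ and $h=\pm2$. They are symmetric under
$u\leftrightarrow\ub$. We assume that they vanish like $u^2\ub^2$ at the end
points, as each term of their conformal expansion does. The conjugate
light-cone wave functions at zero transverse separation are $\pi\Phi^q/N_c$
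and $-4\pi\Phi^{ij}/[(N_c^2-1)\sqrt{u\ub}\,]$, times unit colour matrices.

We write the $\gamma^*N$ amplitude at energy $W$ as $2ieW^2\A_\gamma$, where
$\gamma=L,\pm$ is the photon polarization and
$\A_\gamma=\sum_h\A_{\gamma,h}e^{ih\varphi}$. It is a sum over the partonic
states which cross the target:
\begin{equation}
\A_\gamma=\sum_n\int\prod_{i<n}\frac{dz_i}{4\pi}\prod_{i\le n}d^2x_i\,
e^{-i\vec\Delta\cdot\vec b}\;
{\rm tr}\big[\psi_f^{(n)\dagger}\psi_\gamma^{(n)}\big]\,\U_{1\ldots n},
\qquad \vec b=\sum_iz_i\vec x_i .
\label{overlap}
\end{equation}
Furry's theorem forbids $\gamma^*\to gg$ entirely before or after the target.
At order $\alpha_s$ only $q\bar q$ and $q\bar qg$ therefore occur, and we label
these partons $1,2,3$. In terms of Wilson lines, with
$S_{ij}={\rm Tr}\,U(\vec x_i)U^\dagger(\vec x_j)/N_c$, the Fierz identity gives
\begin{equation}
\U_{12}=1-S_{12},\qquad
\U_{123}=1-\kappa S_{13}S_{32}-(1-\kappa)S_{12},\qquad
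\kappa=\frac{N_c^2}{N_c^2-1}.
\end{equation}
Nucleon matrix elements are understood. The parts even and odd under
$1\leftrightarrow2$ are the Pomeron and the Odderon.

\subsection{Arbitrary quark mass}

We use light-cone perturbation theory \cite{LB} with two-component spinors.
Put $\hat a=\vec\sigma\cdot\vec a$ for a polarization vector and
$\hat k=\vec\sigma\cdot\vec k+m\sigma_3$ for a quark momentum. The vertex of a
transverse boson is
\begin{equation}
V=(v-v_L)\,\hat a+\hat a\,(v-v_R).
\label{vertex}
\end{equation}
Here $v=\vec\sigma\cdot\vec\ell/z$ for a boson of momentum $\vec\ell$ and
fraction $z$. On either side of the vertex, $v_{L,R}$ is $\hat k/z$ for a quark
of momentum $\vec k$ and $-\hat k/z$ for an antiquark of momentum $-\vec k$,
each with its own fraction. A gluon carries a factor $gt^a/\sqrt z$, with a
minus sign for emission or absorption by an antiquark. An instantaneous quark
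of fraction $z$ gives $\hat c\hat a/z$. Each state has the denominator
$M^2-\sum_i(\vec k_i^2+m_i^2)/z_i$, with $M^2=-Q^2$ for the photon and $M^2=0$
for the pair.

Pair creation involves
$\Gamma_z(a,k)=z\hat a\hat k-\zb\hat k\hat a$. For three partons we set
\begin{gather*}
z_1=u\xi,\quad z_2=u\eta,\quad z_3=\ub,\quad \xi+\eta=1,\\
\vec k_1=\vec k-\xi\vec\ell,\quad \vec k_3=\vec\ell,\quad
\vec p=-\vec k_2=\vec k+\eta\vec\ell,\quad
\vec p\,'=\vec k-\xi\vec\ell/\ub,\\
D_0=\vec k^2+m^2+\xi z_2Q^2+\xi\eta\vec\ell^{\,2}/\ub,\qquad
D_1=\vec p^{\,2}+m^2+z_2\zb_2Q^2 .
\end{gather*}
The known photon wave functions \cite{Beuf} then take the form
\begin{align}
\psi_\gamma^{(2)}&=-e_q\frac{\Gamma_z(e,k)}{\vec k^2+m^2+z\zb Q^2},
\label{g2}\\
\psi_\gamma^{(3)}&=-\frac{e_qgt^a}{\sqrt{\ub}}\frac{\xi z_2}{D_0}\,G
+(\hbox{emission from }\bar q),\nonumber\\
G&=\Big(\frac{\hat p'\hat c}{z_1}+\frac{\hat c\hat p'}{\zb_2}\Big)
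\frac{\Gamma_{\zb_2}(e,p)}{D_1}+\frac{\hat c\hat e}{\zb_2}.
\label{g3}
\end{align}
Here $\vec e=(1,\pm i)/\sqrt2$, and $\vec c$ is the conjugate polarization of
the gluon. For a longitudinal photon $\Gamma_z(e,k)\to2Qz\zb$ and the last term
of $G$ is absent. By charge conjugation, emission from the antiquark doubles
the Odderon contribution to $gg$ production and cancels the Pomeron one.

The final state contains two collinear gluons with fractions $u,\ub$ and
polarizations $\vec a,\vec c$. From now on the product $a^ic^j$ stands for
$\Phi^{ij}(u)$. Splitting the first gluon gives
\begin{equation}
\psi_f^{(3)\dagger}=-\frac{4\pi gt^a}{(N_c^2-1)u\sqrt{\ub}}\,
\frac{\Gamma_\eta(a,k)}{\vec k^2+m^2}\,(2\pi)^2\delta^2(\vec\ell\,).
\label{f3}
\end{equation}
To reach a $q\bar q$ state with quark fraction $z$, the second gluon must be
absorbed. Absorption by the quark requires $z_1=u-\zb>0$. Adding the
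instantaneous graph and using the symmetry of $\Phi^{ij}$, we find the
numerator
\[
\Big(\frac{\hat k\hat c}{z}+\frac{\hat c\hat k}{z_1}\Big)
\frac{z_1\hat a\hat k-\zb\hat k\hat a}{u(\vec k^2+m^2)}
+\frac{\hat c\hat a}{z_1}
=\frac1{uz}\Big[u\,\vec a\cdot\vec c
+\frac{2\,\vec k\cdot\vec c\;\Gamma_z(a,k)}{\vec k^2+m^2}\Big].
\]
The pole at $z_1=0$ has cancelled. Absorption by the antiquark gives the charge
conjugate term, and $s$-channel gluon graphs vanish for a colour singlet. Hence
\begin{gather}
\psi_f^{(2)\dagger}=\frac{\pi}{N_c}\Big\{(2\pi)^2\delta^2(\vec k)\Phi^q
+2\alpha_s\!\int_0^1\!du\Big[\frac{u\tau_-\,\vec a\cdot\vec c}{\vec k^2+m^2}
-\frac{2\tau_+\,\vec k\cdot\vec c\;\Gamma_{\zb}(a,k)}{(\vec k^2+m^2)^2}
\Big]\Big\},\nonumber\\
\tau_\pm=\frac{\zb\,\theta(u-\zb)\pm z\,\theta(u-z)}{u^2\ub}.
\label{f2}
\end{gather}
Equation (\ref{overlap}), with the Fourier transforms of
(\ref{g2})--(\ref{f2}), is the gluonic amplitude for any $m$, $Q^2$ and $t$.
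For a heavy flavour one sets $\Phi^q=0$, and no subtraction is needed.

\subsection{Massless quarks}

For $m=0$ all transforms can be done explicitly. We use the components
$x=x^1+ix^2$ and $\tilde x=x^1-ix^2$ of any transverse vector, so that
$a\tilde c=\tilde ac=\Phi^g$, $ac=\Phi^Te^{2i\varphi}$ and
$\tilde a\tilde c=\Phi^Te^{-2i\varphi}$. Positions in the wave functions are
measured from $\vec b$, and
\[
r=x_{12},\qquad \Pi=x_{31}x_{32},\qquad X^2=\sum_iz_i\vec x_i^{\,2}.
\]

Only the $\Phi^g$ term of (\ref{f2}) has a collinear divergence. In
$d=2-2\epsilon$ transverse dimensions $a^ic^j\to\delta^{ij}\Phi^g/d$, and the
square bracket becomes $\Phi^g[u\tau_-+(2/d)(z-\zb)\tau_+]/\vec k^2$. The
transform of $1/\vec k^2$ is
$\Gamma(-\epsilon)(\pi\mu^2\vec r^{\,2})^\epsilon/4\pi$. After
$\overline{\rm MS}$ subtraction, $\Phi^q$ is thus replaced by
\begin{equation}
\Phi_0=\Phi^q(z,\mu)+\frac{\alpha_s}{2\pi}\int_0^1\!du\,\Phi^g
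\Big[v_{qg}\ln\frac{4e^{-2\gamma_E}}{\mu^2\vec r^{\,2}}-(z-\zb)\tau_+\Big],
\label{phi0}
\end{equation}
where $v_{qg}=u\tau_-+(z-\zb)\tau_+$. This is the known quark--gluon evolution
kernel \cite{Chase}, so the $\mu$ dependence due to mixing cancels. The same
type of matching occurs for transverse momentum dependent distributions
\cite{Bertone}. The $\Phi^T$ term is finite, since the transform of
$k/(\tilde k\vec k^2)$ is $-r/(4\pi\tilde r)$. It enters through
\[
T(z)=\frac{\alpha_s}{2\pi}\int_0^1du\,\tau_+\Phi^T(u).
\]

For (\ref{g3}) we take $\mu_1=z_2\zb_2$, $\mu_2=z_1\ub/\zb_2$,
$\vec R=-\vec x_2/\zb_2$ and $\vec q=-\mu_2\vec p\,'/z_1$. Exponentiating the
two denominators gives
\[
\int\frac{d^2p\,d^2q}{(2\pi)^4}
\frac{e^{i\vec p\cdot\vec R+i\vec q\cdot\vec x_{31}}\;\vec q/\mu_2}
{(Q^2+\vec p^{\,2}/\mu_1)(Q^2+\vec p^{\,2}/\mu_1+\vec q^{\,2}/\mu_2)}
=\frac{i\mu_1\vec x_{31}}{4\pi^2\vec x_{31}^{\,2}}K_0(QX).
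\]
An extra factor $\vec p/\mu_1$ replaces $K_0$ by $i\vec RQK_1/X$. The quark,
antiquark and instantaneous terms combine by means of
$\zb_2x_{32}-z_1x_{31}=-x_2$ and
$z_1x_1\tilde x_{31}+z_2x_2\tilde x_{32}=-X^2$. For positive quark helicity,
and omitting the factor $e_qgt^a/(4\pi^2\sqrt{\ub})$, they give
\begin{align*}
\psi_L^{(3)}&=2iQK_0\Big[\frac{\tilde cz_1\tilde x_1}{\tilde\Pi}
-\frac{cz_2x_2}{\Pi}\Big],\\
\psi_T^{(3)}&=\frac{QK_1}{X}\Big[
\frac{\tilde cz_1(e\tilde x_1^2-\tilde eX^2)}{\tilde\Pi}
-\frac{cz_2(\tilde ex_2^2-eX^2)}{\Pi}\Big].
\end{align*}
The corresponding form of (\ref{f3}) is
$-2igt^a(z_1a/r-z_2\tilde a/\tilde r)/[(N_c^2-1)u^2\sqrt{\ub}\,]$. For the other
helicity, components with and without a tilde are exchanged. Multiplying out,
we obtain for each flavour
\begin{align}
\A_{\gamma,h}={}&-\frac{e_q}{8\pi}\int_0^1dz\,z\zb\int d^2x_1d^2x_2\,
e^{-i\vec\Delta\cdot\vec b}\,\U_{12}\,F_\gamma B_{\gamma,h}\nonumber\\
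&+\frac{e_q\alpha_s}{16\pi^3}\int\frac{dz_1dz_2}{u^2\ub}\,\Phi^{(h)}(u)
\int\prod_{i=1}^3d^2x_i\,e^{-i\vec\Delta\cdot\vec b}\,
\U_{123}\,F_\gamma H_{\gamma,h}.
\label{main}
\end{align}
Here $\Phi^{(0)}=\Phi^g$, $\Phi^{(\pm2)}=\Phi^T$, $F_L=2QK_0(QX)$,
$F_\pm=i\sqrt2\,QK_1(QX)/X$, and
\[
\renewcommand{\arraystretch}{2.2}
\begin{array}{c|c|c}
\gamma,h&B_{\gamma,h}&H_{\gamma,h}\\ \hline
L,0&2\Phi_0&2\,{\rm Re}\,\dfrac{z_1^2x_1+z_2^2x_2}{\tilde r\,\Pi}\\
L,2&-(z-\zb)\,T\,\dfrac{\tilde r}{r}&-\dfrac{z_1z_2(x_1+x_2)}{r\,\Pi}\\
+,0&(z-\zb)\,\Phi_0\,r&\dfrac{(z_1^2+z_2^2)X^2}{r\,\tilde\Pi}
-\dfrac{z_1^2x_1^2+z_2^2x_2^2}{\tilde r\,\Pi}\\
+,2&-(z^2+\zb^2)\,T\,\tilde r&\dfrac{z_1z_2(x_1^2+x_2^2)}{r\,\Pi}\\
+,-2&2z\zb\,T\,\dfrac{r^2}{\tilde r}&-\dfrac{2z_1z_2X^2}{\tilde r\,\tilde\Pi}
\end{array}
\]
Reversing both helicities amounts to $x_i\leftrightarrow\tilde x_i$. All gluonic
entries are odd under $1\leftrightarrow2$, so they select the Odderon. The
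singularities at coinciding points are integrable. The soft pole $1/\ub$ is
cancelled by the zero of the GDA, so there is no rapidity divergence.

The remaining term of order $\alpha_s$ is the correction to
$\gamma^*\to q\bar q$. Boussarie et al.\ give it in the $\overline{\rm MS}$
scheme as a function of $z$, for both photon polarizations and any $t$, in
Eqs.~(11) and (25)--(28) of Ref.~\cite{BGISW}. Their meson is defined by the
same operator as $\Phi^q$. The result therefore applies here with
$e_Vf_V\varphi(z)\to e\sum_qe_q\Phi^q(z)$. The part of $\Phi^q$ symmetric in
$z\leftrightarrow\zb$ selects the Pomeron, and the antisymmetric part selects
the Odderon. A closed quark loop can create a colour singlet $q\bar q$ pair
only at order $\alpha_s^2$. The sum of that correction and the terms calculated
above is thus the complete leading-twist NLO amplitude.

Since $e_u+e_d+e_s=0$, the gluon terms cancel among three massless flavours.
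This reflects the octet nature of the photon (cf.\ Ref.~\cite{KN}). The gluon
channel is carried by heavy quarks, which is why we have kept $m$.

\subsection{Photon exchange}

One-photon exchange is both a background and a test. After integration over
$\vec b$, it corresponds to
$\U_{12}=\U_{123}\propto e^{i\vec\Delta\cdot\vec x_1}-e^{i\vec\Delta\cdot\vec x_2}$.
The term linear in $\Delta$ must reproduce $\gamma^*\gamma\to\pi\pi$. The
integrals in the Appendix give, with a common factor,
\begin{align}
\A_{+,0}&\propto\int dz\,\frac{z-\zb}{z\zb}\Phi^q
-\frac{\alpha_s}{2\pi}\int du\,\Phi^g\,\frac{\ln u}{u\ub^2}
\Big[u\ln u-2u-2+2u\ln\frac{Q^2}{\mu^2}\Big],\nonumber\\
\A_{+,2}&\propto-\frac{\alpha_s}{2\pi}\int du\,\frac{\Phi^T}{u\ub}.
\label{gaga}
\end{align}
The first line is the coefficient function of Ref.~\cite{KMP}, as given in
Eqs.~(4.1) and (4.6) of Ref.~\cite{BKSV}, including the scheme dependent terms.
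The second agrees with Eq.~(4.3) there up to the sign of the tensor coupling.
Our sign is confirmed in the Appendix by the Euler--Heisenberg limit.

The next two orders in $\Delta$ give
\begin{equation}
\A_{+,2}:\A_{L,2}:\A_{+,-2}=1:-\sqrt2\,\Delta/Q:\Delta^2/Q^2 .
\label{ratio}
\end{equation}
This is required by Lorentz invariance. Each photon couples to a massless
helicity-two state through $F^{\mu\nu}P_\mu\varepsilon^*_\nu$, and for the
incoming photon this factor equals $Q^2/2$, $-Q\Delta/\sqrt2$ and $\Delta^2/2$
in the three cases.

\section{Small dipoles and triple helicity flip}

When $Q$ or $m$ is much larger than $\Delta$ and the scales of the target, we
may expand in the dipole size. With $\vec b'$ the midpoint of the dipole,
\begin{equation}
\int d^2b'\,e^{-i\vec\Delta\cdot\vec b'}\U_{12}
=\Po\,r\tilde r+\Od_1\,r\tilde r^2+\Od_3\,\tilde r^3+\dots
\label{small}
\end{equation}
The dots denote other angular harmonics and higher powers. The coefficients
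depend on $t$, the energy and the nucleon spins. We treat their logarithmic
dependence on $r$ by taking them at the hard scale. The cubic terms are matrix
elements of three-gluon operators with colour factor $d^{abc}$
(cf.\ Ref.~\cite{BHSV}).

By rotational invariance, $\Od_1$ contributes to $\A_{+,0}$ and $\Od_3$ to
$\A_{+,-2}$. Products of a Pomeron and an Odderon start at fifth order. The
cubic part of $\U_{123}$ is therefore a sum of three dipole terms, equal to
\begin{equation}
\Od_3\,\tilde r(\tilde r^2+3\kappa\tilde\Pi)+
\Od_1\big[r\tilde r^2+\kappa r\tilde\Pi
+\kappa\tilde r(x_{31}\tilde x_{32}+\tilde x_{31}x_{32})\big]+\dots
\label{cubic}
\end{equation}
In momentum space $\tilde r=2i\partial_k$,
$\tilde x_{31}=2i(\partial_\ell-\eta\partial_k)$ and
$\tilde x_{32}=2i(\partial_\ell+\xi\partial_k)$, with derivatives taken in the
complex components. Writing $z=z_2$ and $s=\vec k^2$, the gluonic part of
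(\ref{overlap}) becomes
\begin{align}
\A_+={}&\frac{e_q\alpha_s}{4\pi}\int_0^1\frac{du}{u\ub}\int_0^uz\,dz
\int_0^\infty\!ds\;{\rm tr}\Big\{
\frac{\xi\,\Gamma_\eta(a,k)}{s+m^2}\,\U_{123}\frac{G}{D_0}\nonumber\\
&-\Big[\frac{\vec a\cdot\vec c}{s+m^2}
-\frac{2\,\vec k\cdot\vec c\;\Gamma_z(a,k)}{u(s+m^2)^2}\Big]
\U_{12}\frac{\Gamma_{\zb}(e,k)}{D_1}\Big\}_{\ell=0},
\label{mom}
\end{align}
averaged over the direction of $\vec k$.

Consider $h=-2$. The matrices $\hat a,\hat c,\hat e$ are then all proportional
to $\sigma_1+i\sigma_2$. Every vertex is upper triangular, so the mass drops
out of the trace, and $\hat c\hat e=0$. The first trace has the numerator
$2\sqrt2\,\eta k\times pp'$, where $p'=(\zb k-\xi p)/(\ub\eta)$. We integrate
the overall factor $\tilde r$ by parts, using
$\partial_k[k/(s+m^2)]=f'(s)$, where
\[
f=\frac{s}{s+m^2},\qquad f_0=\frac{s}{s+m^2+\xi zQ^2},\qquad
f_1=\frac{s}{s+m^2+z\zb Q^2}.
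\]
With $k$ and $p$ as independent variables,
$\tilde\Pi=-(2i)^2\eta\,\partial_k(\partial_p+\xi\partial_k)$. Putting
$s_0=k\tilde k$ and $s_1=p\tilde k$, we get
\begin{gather}
\A_{+,-2}=C_q\Od_3\int_0^1\frac{du}{u^2\ub}\,\Phi^T\,(J_0+\kappa J_1),\qquad
C_q=\frac{2\sqrt2\,i\,\alpha_se_q}{\pi},\label{flip}\\
J_0=2\int_0^u\!dz\,z^2\!\int_0^\infty\!ds\,
\big[\xi f'(f_0f_1)''-\zb f^2f_1'''\big],\nonumber\\
J_1=\frac6{\ub}\int_0^u\!dz\,\xi z^2\!\int_0^\infty\!ds\,f'\,
\partial_{s_0}(\partial_{s_1}+\xi\partial_{s_0})
\frac{(\xi s_1-\zb s_0)f_1(s_1)}{s_0+m^2+\xi zQ^2}\bigg|_{s_0=s_1=s}.\nonumber
\end{gather}

For $m\to0$ one has $f'\to\delta(s)$. The two terms of $J_0$ cancel, and
$J_1=-6u/(\ub Q^4)$. For $Q\to0$ the two $s$ integrals are $(\xi-\zb)/5m^4$ and
$-(2-\xi)(3+2\xi-3z)/30m^4$. They give $J_0=-u^3\ub/10m^4$ and
$J_1=-u^3(2-u)/(20\ub m^4)$. Using the symmetry of $\Phi^T$, we arrive at
\begin{equation}
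\A_{+,-2}=-C_q\Od_3\int_0^1du\,\Phi^T(u)\times
\begin{cases}
\dfrac{3\kappa}{u^2\ub^2Q^4},&m\ll Q,\\[3mm]
\dfrac1{20m^4}\Big(\dfrac\kappa{u^2}+1-\kappa\Big),&Q\ll m .
\end{cases}
\label{limits}
\end{equation}

The massless result has no end-point singularity, and this does not rely on a
cancellation between divergent terms. The two-body term is proportional to
$\int_0^udz/\zb$. In the three-body term of (\ref{main}), put
$x_3-\xi x_1-\eta x_2=wr$ and integrate the modulus over $r$. What remains is
bounded by a constant times
\[
\int du\,d\xi\,d^2w\;\frac{|\Phi^T|}{u\ub}\,
\frac{\xi\eta\,(1+|w|)^2}{|w-\eta|\,|w+\xi|\,(\xi\eta+\ub|w|^2)^2}.
\]
The $w$ integral of the last factor is $O(1/\ub+1/\sqrt{\xi\eta\ub}\,)$, so the
whole expression converges absolutely. In contrast, the same expansion of the
Born amplitude $\A_{+,0}$ diverges logarithmically at $z=0,1$, as it does for
$\pi^0$ production \cite{BHSW}.

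The energy dependence of $\Od_3$ is also simple. At leading logarithmic order
in $Y=\ln(1/x_B)$ \cite{Balitsky},
\[
\partial_Y\U_{12}=\frac{\alpha_sN_c}{2\pi^2\kappa}\int d^2x_3\,
\frac{r\tilde r}{\Pi\tilde\Pi}\,(\U_{123}-\U_{12}).
\]
The region $|x_{31}|\gg|r|$ gives terms with a factor $r\tilde r$ and cannot
feed $\tilde r^3$. In the remaining region we may use (\ref{cubic}). Since
$\int d^2x_3/\Pi=-\pi\tilde r/r$ over a large disc, we find
$\Od_3\propto x_B^{3\alpha_sN_c/2\pi}$. The exponent is a value of the linear
eigenvalue for the third harmonic \cite{KSW}, and the argument shows that the
nonlinear terms do not change it.

\section{Observable asymmetries}

Let $\lambda=\pm1$ be the helicity of the lepton, $y$ its fractional energy
loss and $\alpha$ its azimuth. Applying the same vertices to the lepton line
gives
\begin{equation}
d\sigma_\lambda\propto\big|\sqrt{2(1-y)}\,\A_L+e^{-i\lambda\alpha}\A_\lambda
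+(1-y)e^{i\lambda\alpha}\A_{-\lambda}\big|^2 ,
\label{xs}
\end{equation}
summed over nucleon spins. For an angular weight $\omega$ we define
\begin{equation}
A[\omega]=\frac{\sum_\lambda\int\omega\,d\sigma_\lambda}
{\sum_\lambda\int d\sigma_\lambda},\qquad
A_S[\omega]=\frac{\sum_\lambda\lambda\int\omega\,d\sigma_\lambda}
{\sum_\lambda\int d\sigma_\lambda}.
\end{equation}
The choice $\omega=\cos\theta$ at fixed $\alpha$ gives the charge and spin
asymmetries of Refs.~\cite{HPST1,HPST2}. The $h=0$ amplitudes of Section~1,
with the nucleon matrix elements and GDAs evolved to the same accuracy,
determine both at NLO.

The $h=\pm2$ amplitudes interfere with the $h=0$ Pomeron amplitude and produce
a dependence on $\varphi$. We single out
\[
A_3=A[2\cos\theta\cos(\alpha+2\varphi)],\qquad
A_{S3}=A_S[2\cos\theta\sin(\alpha+2\varphi)],
\]
integrated over all three angles. Both weights are odd under
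$\pi^+\leftrightarrow\pi^-$. At large $Q^2$ and fixed $y<1$ the dominant
amplitude is the Pomeron one, for which (\ref{main}) gives
\[
\A_{L,0}=-\frac{4\Po}{Q^3}\sum_qe_q\int_0^1\frac{dz}{z\zb}\,\Phi^q .
\]
Reflection in the hadronic plane relates $\A_{-,2}$ to $\A_{+,-2}$. The
interference terms of (\ref{xs}) then yield
\begin{gather}
A_3=\frac{2-y}{\sqrt{1-y}}\,{\rm Re}\,Z,\qquad
A_{S3}=\frac{y}{\sqrt{1-y}}\,{\rm Im}\,Z,\nonumber\\
Z=\sqrt2\,\frac{\int d\cos\theta\,\cos\theta\,\A_{L,0}^*\A_{+,-2}}
{\int d\cos\theta\,|\A_{L,0}|^2}.
\end{gather}

Take the asymptotic forms $\Phi^u=-\Phi^d=6z\zb\beta\cos\theta\,F_\pi$ for the
isovector GDA and $\Phi^T=30u^2\ub^2\beta^2\sin^2\theta\,F_T$. Here $\beta$ is
the pion velocity in the pair frame, and the form factors $F_\pi,F_T$ depend on
$m_{2\pi}$. For four active flavours and $N_c=3$, Eq.~(\ref{limits}) gives
\begin{equation}
Z=\frac{9i\alpha_s\beta}{2\pi Q}\,\frac{F_T}{F_\pi}\,
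\frac{\sum\Po^*\Od_3}{\sum|\Po|^2},
\label{Z}
\end{equation}
where the sums run over nucleon spins. The dependence on the charm mass follows
from (\ref{flip}).

This observable differs from the forward--backward asymmetry in three ways.
First, $\Phi^T$ has no $S$ wave, so the $f_0$ does not enter. Second, its
coefficient function is free of end-point singularities. Third, photon exchange
is not enhanced by a power of $Q$. In $\A_{+,0}$ photon exchange falls like
$Q^{-2}$ and the Odderon like $Q^{-4}$, so the background grows relative to the
signal. In $\A_{+,-2}$ both fall like $Q^{-4}$, by (\ref{ratio}). The other
leading-twist background to this harmonic is the product of the photon exchange
amplitude $\A_{L,2}\sim Q^{-3}$ and the Pomeron amplitude
$\A_{+,0}\sim Q^{-4}$, which again has the power of the signal. Both
backgrounds are given by the amplitudes of Section~1 and must be subtracted.

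Equation (\ref{Z}) is the leading-twist term only. A $q\bar q$ pair with two
units of orbital momentum contributes at higher twist, without the factor
$\alpha_s$ and without the cancellation among light flavours. The analogous
term is important in $\gamma^*\gamma\to f_2$ at present momentum transfers
\cite{BKSV}, and we expect it to dominate here at moderate $Q^2$. We have not
calculated it.

\section{Gluon content of the pair and the $f_0$ signal}

The argument of Ref.~\cite{HPST2} leaves open whether the $f_0$ could reappear
through the gluon GDA. For $Q\ll m_c$ the relevant term is the charm loop.
Evaluating (\ref{mom}) for $h=0$, as detailed in the Appendix, we find
\begin{equation}
\A^g_{+,0}=\frac{C_c\,\Od_1}{180\,m_c^4}\int_0^1du\,\Phi^g(u)
\Big[22+\kappa\Big(\frac7{u^2}+\frac6u-27\Big)\Big].
\label{charm}
\end{equation}
For an isoscalar pair the Born term of (\ref{main}) is
\begin{equation}
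\A^q_{+,0}=-\frac{4\sqrt2\,i\,\Od_1}{3Q^4}\int dz\,
\frac{z-\zb}{z^2\zb^2}\,(\Phi^u-\Phi^s).
\label{born}
\end{equation}
The integral is cut off at $z,\zb\sim\Lambda^2/Q^2$, where the dipole reaches a
hadronic size $1/\Lambda$. Take $\Phi^q=60z\zb(z-\zb)\Theta_q$ and
$\Phi^g=30u^2\ub^2\Theta_g$, so that $\Theta_{q,g}$ are the matrix elements of
the quark and gluon parts of the energy-momentum tensor $T^{++}/(P^+)^2$. With
logarithmic accuracy, and neglecting the scale dependence of $\Od_1$,
\begin{equation}
\frac{\A^g_{+,0}}{\A^q_{+,0}}\simeq-\frac{349\,\alpha_s}{86400\,\pi}\,
\frac{Q^4}{m_c^4\ln(Q^2/\Lambda^2)}\,\frac{\Theta_g}{\Theta_u-\Theta_s}.
\end{equation}
The coefficient is about $1.3\times10^{-3}\alpha_s$. At low $Q^2$ the
leading-twist Odderon amplitude is thus almost insensitive to the gluon content
of the pair, up to corrections from the strange quark mass.

This affects the comparison with the HERMES data \cite{HERMES}, which show no
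clear $f_0$ peak. At those energies $\Phi^u$ and $\Phi^g$ both contribute at
leading order \cite{LDPS,WDIS}, while $\Phi^s$ is multiplied by the small
difference between the $s$ and $\bar s$ distributions of the nucleon. The
Odderon measures $\Phi^u-\Phi^s$ instead. The disappearance of the signal
suggested in Ref.~\cite{HPST2} therefore survives a gluonic component of the
$f_0$. It does not follow from the HERMES data alone, because an $s\bar s$
component would enter (\ref{born}) with full strength.

\section{Conclusions}

We have obtained the Odderon impact factor for the two-gluon GDAs, for any
quark mass and momentum transfer. With the quark channel correction taken from
Ref.~\cite{BGISW}, it completes the leading-twist charge and spin asymmetries
at NLO. The same kernels apply to the gluon components of scalar and tensor
mesons. The helicity-two part gives a new charge asymmetry, which measures the
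third angular harmonic of the Odderon and is independent of the $f_0$.

The calculation is of fixed order and does not establish factorization to all
orders. Numerical predictions will require the nucleon matrix elements, the
form factor $F_T$ and, at moderate $Q^2$, the higher-twist GDAs.

\section*{Appendix}

\emph{Photon exchange for $m=0$.} In terms of $w$ one has
$x_1=(\eta-\ub w)r$, $x_2=-(\xi+\ub w)r$, $\Pi=(w-\eta)(w+\xi)r^2$ and
$X^2=u\rho\,\vec r^{\,2}$, with $\rho=\xi\eta+\ub|w|^2$. The $r$ integral is
$\int d^2r\,\vec r^{\,2}QK_1/X=4\pi/(Qu\rho)^2$. The averages over the phase of
$w$ follow from
\[
\Big\langle\frac1{w-\eta}\Big\rangle=-\frac{\theta(\eta-|w|)}{\eta},\qquad
\Big\langle\frac{\ub w+\xi}{\tilde w-\eta}\Big\rangle
=-\frac{\rho\,\theta(\eta-|w|)}{\eta^2}.
\]
The gluon terms of (\ref{gaga}) become
$(\alpha_s/\pi)\int du\,\Phi^{(h)}I_h/(u^2\ub)$. For $h=2$ the two-body term is
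$-\int_0^udz\,(z^2+\zb^2)/\zb$. The three-body term cancels it and leaves
$I_2=-u\ub$. For $h=0$ the two- and three-body terms are
\begin{align*}
I_0={}&\int_0^udz\,\frac{2z-1}{\zb}\Big[(2z-1-u)
\Big(\ln\frac{z\zb Q^2}{\mu^2}-1\Big)-(2z-1)\Big]\\
&+\int_0^udz\Big[\frac{z^2+(u-z)^2}{\ub z}\ln\frac{u\zb}{u-z}
-z-\frac{z(u-z)}{\zb}\Big]\\
={}&\ln\ub\Big[1+\ub-\frac{\ub}2\ln\ub-\ub\ln\frac{Q^2}{\mu^2}\Big]
+u^2\ub\,[E(u)-E(\ub)],
\end{align*}
where $E(u)=[\pi^2/6-{\rm Li}_2(u)]/\ub^2$. The last term drops out by symmetry,
which gives (\ref{gaga}). Inserting $x_1^2-x_2^2$ and
$\tilde x_1^3-\tilde x_2^3$ for $\U$ and using the first average gives
(\ref{ratio}).

\medskip\noindent
\emph{Derivation of (\ref{charm}).} Set $Q=0$ and $m=1$ in (\ref{mom}). The
first trace is $\sqrt2\,\xi\Phi^g\sum_j\phi_j\,\U_{123}\,g_j/(D_0D_1)$, with
$(\phi_1,\phi_2,\phi_3)=(\tilde k,1,k)/(s+1)$ and
\begin{gather*}
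g_1=-\frac{\xi^2+\eta^2}{\xi}\,pp',\qquad
g_2=\frac{k-p-p'}{\xi}+\frac{\ub p}{z_1},\qquad
g_3=p(\omega_1\tilde k+\omega_2\tilde\ell)-\frac1u,\\
\omega_1=\frac{\eta\zb}{z_1}-\xi,\qquad
\omega_2=-\frac{\eta(\zb+z_1)}{u\ub}.
\end{gather*}
We insert the $\Od_1$ term of (\ref{cubic}) and remove the factor
$(2i)^3\Od_1$. All $s$ integrals have the form
$\int ds\,s^j/(1+s)^n=j!\,(n-j-2)!/(n-1)!$. With $\omega_0=(\ub-u)/z_1$,
$\nu=z_1/\ub$ and $\chi=\eta(1+2\xi)$, the three terms are
\begin{align*}
L_1&=\frac{\xi^2+\eta^2}{\xi}\Big[\frac15
-\kappa\Big(\frac{1+\nu}3-\frac{\nu\eta}6-\frac\chi{15}\Big)\Big],\\
L_2&=-\frac{2\omega_0}{15}+\kappa\Big[\omega_0
\Big(\frac{\eta-\nu\eta}6-\frac\chi{10}\Big)-\frac\xi{3\ub}\Big],\\
L_3&=-\frac{\omega_1}{30}-\frac1{5u}
+\kappa\Big[\omega_1\Big(\frac\chi{60}-\frac\eta{12}+\frac{\nu\eta}6\Big)
-\frac{(\omega_2-\eta\omega_1)(1+\eta)}6-\frac{15\nu\eta+2\chi}{30u}\Big].
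\end{align*}
Their integral is
\[
\int_0^u\frac{\xi z\,dz}{u\ub}\sum_jL_j=\frac{19u-10}{90\,\ub}
+\kappa\,\frac{14-48u+27u^2}{180\,\ub^2}.
\]
In the same normalization the two-body term gives
\[
\int_0^u\frac{z\,dz}{u\ub}\Big[\frac{\zb-z}6-\frac{5-4z\zb}{30u}\Big]
=\frac{-15+23u-26u^2}{180\,\ub}.
\]
The terms without $\kappa$ add up to $(26u-35)/180$, which is $-22/180$ after
symmetrization. The overall factor is
$\sqrt2\,e_q\alpha_s(2i)^3/4\pi=-C_q$, and (\ref{charm}) follows.

The mass terms can be tested by inserting photon exchange in the same traces
at $Q=0$. The term linear in $\Delta$ gives kernels proportional to $1-2u$ for
both $h=0$ and $h=2$. It thus vanishes, as gauge invariance requires at order
$1/m^2$. The cubic insertions $3(x_1\tilde x_1^2-x_2\tilde x_2^2)$ and
$\tilde x_1^3-\tilde x_2^3$ give, after symmetrization, the constant kernels
$11C_q/60m^4$ for $h=0$ and $-3C_q/60m^4$ for $h=-2$. Their ratio is the
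Euler--Heisenberg value $(4+7):(4-7)$. Combined with (\ref{ratio}), the second
kernel implies that a heavy quark loop multiplies the massless $h=2$ kernel by
$u\ub Q^4/60m^4$. This agrees with the large mass expansion of Eq.~(4.7) of
Ref.~\cite{BKSV}.

\begin{thebibliography}{99}
\bibitem{LN} L.~{\L}ukaszuk and B.~Nicolescu, Lett. Nuovo Cim. 8 (1973) 405.
\bibitem{TOTEM} D0 and TOTEM Collaborations, Phys. Rev. Lett. 127 (2021) 062003.
\bibitem{Brodsky} S.J.~Brodsky, J.~Rathsman and C.~Merino, Phys. Lett. B461
(1999) 114.
\bibitem{GIN} I.F.~Ginzburg, I.P.~Ivanov and N.N.~Nikolaev, hep-ph/0110181;
hep-ph/0207345.
\bibitem{HPST} Ph.~H\"agler, B.~Pire, L.~Szymanowski and O.V.~Teryaev,
Phys. Lett. B535 (2002) 117.
\bibitem{HPST1} Ph.~H\"agler, B.~Pire, L.~Szymanowski and O.V.~Teryaev,
Eur. Phys. J. C26 (2002) 261, hep-ph/0207224.
\bibitem{HPST2} Ph.~H\"agler, B.~Pire, L.~Szymanowski and O.V.~Teryaev,
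\emph{Pomeron/Odderon interference in diffractive meson pairs production},
Proceedings of DIS 2003.
\bibitem{DGPT} M.~Diehl, T.~Gousset, B.~Pire and O.V.~Teryaev, Phys. Rev. Lett.
81 (1998) 1782; M.V.~Polyakov, Nucl. Phys. B555 (1999) 231; M.~Diehl,
T.~Gousset and B.~Pire, Phys. Rev. D62 (2000) 073014.
\bibitem{Balitsky} I.~Balitsky, Nucl. Phys. B463 (1996) 99.
\bibitem{KSW} Yu.V.~Kovchegov, L.~Szymanowski and S.~Wallon, Phys. Lett. B586
(2004) 267; Y.~Hatta, E.~Iancu, K.~Itakura and L.~McLerran, Nucl. Phys. A760
(2005) 172.
\bibitem{BHSW} R.~Boussarie, Y.~Hatta, L.~Szymanowski and S.~Wallon,
Phys. Rev. Lett. 124 (2020) 172501.
\bibitem{chic} S.~Beni\'c et al., arXiv:2402.19134.
\bibitem{Crepet} N.~Cr\'epet, arXiv:2612.09033.
\bibitem{soft} E.R.~Berger, A.~Donnachie, H.G.~Dosch and O.~Nachtmann,
hep-ph/0001270; A.~Bolz et al., arXiv:1409.8483.
\bibitem{Zhou} Y.-j.~Zhou, arXiv:2612.25916.
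\bibitem{BGISW} R.~Boussarie, A.V.~Grabovsky, D.Yu.~Ivanov, L.~Szymanowski and
S.~Wallon, Phys. Rev. Lett. 119 (2017) 072002; equation numbers refer to
arXiv:1612.08026.
\bibitem{MP} H.~M\"antysaari and J.~Penttala, arXiv:2203.16911.
\bibitem{KMP} N.~Kivel, L.~Mankiewicz and M.V.~Polyakov, Phys. Lett. B467
(1999) 263; V.M.~Braun and N.~Kivel, Phys. Lett. B501 (2001) 48.
\bibitem{BKSV} V.M.~Braun, N.~Kivel, M.~Strohmaier and A.A.~Vladimirov,
arXiv:1603.09154.
\bibitem{LDPS} B.~Lehmann-Dronke et al., Phys. Lett. B475 (2000) 147;
Phys. Rev. D63 (2001) 114001.
\bibitem{WDIS} N.~Warkentin, M.~Diehl, D.Yu.~Ivanov and A.~Sch\"afer,
hep-ph/0703148.
\bibitem{LB} J.D.~Bjorken, J.B.~Kogut and D.E.~Soper, Phys. Rev. D3 (1971)
1382; G.P.~Lepage and S.J.~Brodsky, Phys. Rev. D22 (1980) 2157.
\bibitem{Beuf} G.~Beuf, Phys. Rev. D85 (2012) 034039; G.~Beuf, T.~Lappi and
R.~Paatelainen, Phys. Rev. D104 (2021) 056032; D106 (2022) 034013.
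\bibitem{Chase} M.K.~Chase, Nucl. Phys. B174 (1980) 109; V.N.~Baier and
A.G.~Grozin, Nucl. Phys. B192 (1981) 476.
\bibitem{Bertone} V.~Bertone, Eur. Phys. J. C82 (2022) 941.
\bibitem{KN} W.~Kilian and O.~Nachtmann, Eur. Phys. J. C5 (1998) 317.
\bibitem{BHSV} S.~Beni\'c, Y.~Hagiwara, B.~\v{S}ari\'c and E.A.~Vivoda,
arXiv:2603.06092.
\bibitem{HERMES} HERMES Collaboration, hep-ex/0406052.
\end{thebibliography}

\end{document}
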